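\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\oo}{{\mathbb{O}}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf Singular sets of orthogonal complex structures over $\rr^{2n}$}
\author{Claude}
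\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that an orthogonal complex structure defined outside a closed subset of $S^{2n}$ of zero $2$-dimensional Hausdorff measure is singular at only one point, for every $n\geq3$ other than $4$. For $n=4$, where the octonions intervene, the same holds if the closed set has trivial first cohomology or is a round circle. The exponent $2$ is optimal. No assumption is made on the energy or on the growth of the structure.
\end{abstract}


\section{Introduction}\label{sec:introduction}

An Orthogonal Complex Structure (OCS) on an open subset of $\rr^{2n}$ is an integrable almost-complex structure that acts by isometries. The notion is conformally invariant, so it makes sense on open subsets of the sphere $S^{2n}=\rr^{2n}\cup\{\infty\}$. For $n\geq2$ the whole sphere carries no OCS, by~\cite{borelserre,lebrun}. This raises the problem of determining along which closed sets $\Lambda$ an OCS can be singular.

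For $n=2$, the case of a point was treated in~\cite{wood}. The work~\cite{viaclovsky} proved that there is only one singular point whenever $\HH^1(\Lambda)=0$, and it classified the structures that are singular along a round circle. The work~\cite{ocs} recorded the general problem as open and used quaternionic slice regular functions to treat a parabola. For $n\geq3$, the closest results are those of~\cite{borisov}. That article constructed \emph{warped products}, which are nonconstant OCSs on the whole of $\rr^{2n}$, and proved that every OCS of finite energy on $S^6\setminus\{\infty\}$ is of this kind. It also proved that the OCS defined by an \emph{algebraic} threefold of order one in the twistor space of $S^6$ is singular in dimension at least $2$, unless it is a warped product on $\rr^6$. Beyond the algebraic case, the method of~\cite{viaclovsky} is not available. It extends the graph of the structure across the twistor fibers over $\Lambda$ by Shiffman's theorem~\cite{shiffman68}. For $n\geq3$ a single fiber is too large for that theorem, and the graph of a transcendental warped product really does not extend.

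The present work finds the sharp threshold for arbitrary structures. We prove in Theorem~\ref{thm:main} that, for $n\geq3$ and $n\neq4$, \emph{every OCS on $S^{2n}\setminus\Lambda$ with $\HH^2(\Lambda)=0$ extends to the complement of a single point}. In particular, no OCS is singular exactly at two points or exactly along a smooth curve, whereas a round $2$-sphere does occur. For $n=4$ our result is less complete: we need $\Lambda$ to have trivial first \v{C}ech cohomology, or to be a round circle. The latter case covers $\oo\setminus\rr$.

The idea comes from the study of octonionic slice regular functions in~\cite{gps}, which has a quaternionic forerunner in~\cite{ocs}. There, the real Jacobian is written as a sum of squares, preimages are counted with the multiplicities of a holomorphic function, and singular points are shown to be branch points~\cite[Theorems 3.5 and 7.4]{gps}. We follow the same three steps for the maps $y\mapsto y-J(y)w$ attached to an arbitrary OCS $J$. They are slice regular when $J$ is the standard structure $\J$ of~\cite{gps}. The passage to $\cc^{2n}$ is the classical twistor correspondence. The finiteness of fibers adapts LeBrun's argument~\cite{lebrun}. The analytic part uses cut-off functions in the manner of~\cite{harveypolking}, a device from the proof of the Skoda--El Mir extension theorem, and a theorem of Uhlenbeck and Yau~\cite{uy}.

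The material is arranged as follows.

Section~\ref{sec:preliminaries} fixes the notation and collects some facts about OCSs and about sets with $\HH^2(\Lambda)=0$.

Section~\ref{sec:differential} computes the real Jacobian of the maps $y\mapsto y-J(y)w$ and assembles them into one holomorphic map.

Section~\ref{sec:fibers} counts the points in the fibers of this map.

Section~\ref{sec:critical} describes its critical set. It proves that, in a suitable conformal chart, the Jacobian is identically $1$.

Section~\ref{sec:energy} proves that, in this chart, $J$ extends to a meromorphic map on $\cc^{2n}$.

In Section~\ref{sec:removal}, the meromorphic map is shown to be holomorphic. This yields the main theorem, which is followed by examples.


\section{Preliminaries}\label{sec:preliminaries}

Throughout the paper, $n\geq3$ and $\Lambda$ is a non-empty closed subset of $S^{2n}$ with $\HH^2(\Lambda)=0$. Its complement $\OO$ is connected. A \emph{chart} is a conformal identification $S^{2n}=\rr^{2n}\cup\{\infty\}$ such that $\infty\in\Lambda$. Given a chart, we set $\Lambda_0:=\Lambda\setminus\{\infty\}$, so that $\OO=\rr^{2n}\setminus\Lambda_0$. For the standard facts on analytic sets that we use, see~\cite{chirka}.

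\subsection{Orthogonal complex structures}

Let $Z$ be the set of orthogonal endomorphisms $J$ of $\rr^{2n}$ with $J^2=-\id$. The tangent space $T_JZ$ consists of the skew-symmetric $B$ that anticommute with $J$. With the complex structure $B\mapsto JB$ and the Hilbert--Schmidt metric, each of the two components of $Z$ is the projective K\"ahler manifold $SO(2n)/U(n)$. An OCS on $\OO$ is a $C^1$ map $J:\OO\to Z$ whose Nijenhuis tensor vanishes. The next fact is well known.

\begin{lemma}\label{lem:integrability}
A $C^1$ map $J:\OO\to Z$ is an OCS if, and only if, $dJ(Jv)=J\,dJ(v)$ for all $v\in\rr^{2n}$.
\end{lemma}

\begin{proof}
Set $B(v):=dJ(Jv)-J\,dJ(v)$. The Nijenhuis tensor is $B(v)w-B(w)v$. The form $\langle B(v)w,u\rangle$ is skew-symmetric in $w,u$. If it is also symmetric in $v,w$, then it vanishes.
\end{proof}

From now on, $J$ is an OCS on $\OO$. For $w\in\rr^{2n}$, we denote by $A_w$ the differential of the vector field $y\mapsto J(y)w$, that is, $A_wv:=dJ(v)w$. By the lemma and by the description of $T_JZ$,
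\begin{equation}\label{eq:A}
A_wJ=JA_w\,,\qquad A_{Jw}=-JA_w\,,\qquad \langle A_wv,u\rangle=-\langle A_uv,w\rangle\,.
\end{equation}
We define a vector field $\theta$ by
\begin{equation}\label{eq:lee}
\tr A_w=\dv(Jw)=\langle\theta,Jw\rangle\,.
\end{equation}
Let $\omega:=\langle J\cdot,\cdot\rangle$. Differentiating the identity $\iota_{Jw}\omega^n=-n\,w^\flat\wedge\omega^{n-1}$ gives $d\omega^{n-1}=\theta^\flat\wedge\omega^{n-1}$. Thus, $\theta^\flat$ is the \emph{Lee form}. It increases by $2(n-1)\,du$ when the metric is multiplied by $e^{2u}$.

\subsection{Complex points and thin sets}

We write the points of $\cc^{2n}$ as $z=x+iw$ with $x,w\in\rr^{2n}$, and we set $Q(z):=\sum z_j^2$. The set
\[\Sigma(z):=\{y\in\rr^{2n}\,|\,Q(z-y)=0\}\]
is the $(2n-2)$-sphere of center $x$ and radius $|w|$ in the hyperplane $x+w^\perp$. It reduces to $\{x\}$ if $w=0$.

\begin{definition}
We denote by $G$ the open set of all $z\in\cc^{2n}$ such that $\Sigma(z)\subset\OO$.
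\end{definition}

\begin{lemma}\label{lem:thin}
Let $V$ be a connected complex manifold of dimension $d\geq1$ and let $f:V\to\cc^{2n}$ be holomorphic. Either $Q(f-\lambda)\equiv0$ for some $\lambda\in\Lambda_0$, or $f^{-1}(G)$ has full measure in $V$. In particular, $G$ has full measure in $\cc^{2n}$.
\end{lemma}

\begin{proof}
Suppose that none of the functions $g_\lambda:=Q(f-\lambda)$, with $\lambda\in\Lambda_0$, vanishes identically. Let $g_{\lambda_0}(v_0)=0$ with $\lambda_0\in\Lambda_0$. In local coordinates, some derivative $\partial^\beta g_{\lambda_0}$, possibly of order $0$, vanishes at $v_0$ and has nonzero differential there. After renumbering the coordinates $v=(v_1,v')$, the equation $\partial^\beta g_\lambda(v)=0$ defines a smooth graph $v_1=\gamma(v',\lambda)$ near $(v_0,\lambda_0)$. Countably many such graphs cover the set $\{(v,\lambda)\in V\times\Lambda_0\,|\,g_\lambda(v)=0\}$. Hence, $V\setminus f^{-1}(G)$ is a countable union of Lipschitz images of subsets of $\cc^{d-1}\times\Lambda_0$. This product has zero $\HH^{2d}$ measure.
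\end{proof}

Let $K\subseteq\Lambda_0$ be compact. For each $\eps>0$, we can cover $K$ by finitely many open balls $B_i=B(x_i,r_i)$, centered in $K$, whose radii are powers of $2$ with $\sum r_i^2<\eps$. We attach two smooth functions to such a cover. The first one is
\begin{equation}\label{eq:psi}
\psi_\eps(x):=-\sum_i\frac{2r_i^2}{r_i^2+|x-x_i|^2}\,.
\end{equation}
It is nonpositive, it is less than $-1$ on $K$, and it tends to $0$ in $C^2_{loc}(\rr^{2n}\setminus K)$ as $\eps\to0$. To define the second one, for each value $r$ of the radii we mollify at scale $r$ the characteristic function of the complement of $\bigcup_{r_i=r}2B_i$. Let $\eta_\eps$ be the product of these functions. It takes values in $[0,1]$, vanishes near $K$ and equals $1$ outside $\bigcup 3B_i$. By summing a geometric series,
\begin{equation}\label{eq:eta}
|\nabla^k\eta_\eps|\leq (CM_\eps)^k\quad\text{for }1\leq k\leq2n\,,\qquad M_\eps:=\max_i\ r_i^{-1}\mathbf{1}_{3B_i}\,,
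\end{equation}
where $C$ only depends on $n$.

\subsection{Weakly holomorphic maps}

We will use the following result, proven in~\cite[\S6]{uy}. See also~\cite{shiffman86,popovici}.

\begin{theorem}[Uhlenbeck--Yau]\label{thm:uy}
Let $U\subseteq\cc^m$ be open and let $Y$ be a projective manifold. A map $U\to Y$ of class $W^{1,2}_{loc}$, whose differential is complex linear almost everywhere, coincides almost everywhere with a meromorphic map.
\end{theorem}


\section{Real differentials and real Jacobians}\label{sec:differential}

This section introduces the maps on which the whole argument rests.

\begin{definition}
For $y\in\OO$ and $w\in\rr^{2n}$, we set
\[\Phi_w(y):=y-J(y)w\,,\qquad F(y,w):=\Phi_w(y)+iw\in\cc^{2n}\,,\qquad D_y(w):=\det\nolimits_\cc(\id-A_w)\,.\]
The determinant is taken on $\rr^{2n}$, where $J(y)$ acts as multiplication by $i$.
\end{definition}

We note that $F(y,w)=z$ implies $y\in\Sigma(z)$.

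\begin{theorem}\label{thm:jacobian}
The real Jacobian of $\Phi_w$ at $y$, as well as that of $F$ at $(y,w)$, equals $|D_y(w)|^2$. For the complex structure $-J(y)$ on the variable $w$, the function $D_y$ is a complex polynomial of degree at most $n-1$, with $D_y(0)=1$.
\end{theorem}

\begin{proof}
It holds that $d\Phi_w=\id-A_w$. This map is complex linear by the first formula in~\eqref{eq:A}, whence the first statement. By the second formula, $A_w$ depends complex linearly on $w$ for the structure $-J(y)$. By the third one, the range of $A_w$ is orthogonal to $w$. Thus, the term of degree $n$ in $D_y$ vanishes.
\end{proof}

\begin{proposition}\label{prop:holomorphic}
The map $(y,w)\mapsto(F(y,w),J(y))$ embeds $\OO\times\rr^{2n}$ as a complex submanifold of $\cc^{2n}\times Z$. As a consequence, $J$ is real analytic.
\end{proposition}

\begin{proof}
The map is a $C^1$ embedding, because $(x+iw,J)\mapsto(x+Jw,w)$ is a smooth left inverse. Its differential sends $(v,u)$ to
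\[\big(v-A_wv-Ju+iu\,,\ dJ(v)\big)\,.\]
By Lemma~\ref{lem:integrability}, $i$ times this vector is the image of $(Jv,\,v-A_wv-Ju)$. A $C^1$ submanifold whose tangent spaces are complex is a complex submanifold. Near $w=0$ it is the graph of a holomorphic map, whose restriction to the real points is $J$.
\end{proof}

We endow $\OO\times\rr^{2n}$ with the resulting complex structure, so that $F$ is holomorphic. We end the section with a classical identity for the Lee form (cf.~\cite{gauduchon}).

\begin{lemma}\label{lem:riccati}
It holds that $2\dv\theta=|\theta|^2$.
\end{lemma}

\begin{proof}
Every smooth vector field $U$ fulfills $\dv\big((\dv U)U-dU(U)\big)=(\tr dU)^2-\tr(dU^2)$. We apply this to $U=Jb_i$, for an orthonormal basis $\{b_i\}$, and add up. By~\eqref{eq:A} and~\eqref{eq:lee},
\[\sum_i(\tr A_{b_i})Jb_i=\theta\,,\qquad\sum_iA_{b_i}Jb_i=J\sum_iA_{b_i}b_i=-\theta\,,\qquad\sum_i(\tr A_{b_i})^2=|\theta|^2\,.\]
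The sum $\sum_i\tr(A_{b_i}^2)$ does not depend on the basis. It vanishes because $A_{Jw}^2=-A_w^2$.
\end{proof}


\section{Fibers and degrees}\label{sec:fibers}

We now count the preimages under $F$ of the points of $G$.

\begin{lemma}\label{lem:finite}
The map $F:F^{-1}(G)\to G$ is proper and its fibers are finite.
\end{lemma}

\begin{proof}
When $z$ ranges over a compact subset of $G$, the spheres $\Sigma(z)$ fill a compact subset of $\OO$. This proves properness. Now fix $z=x+iw\in G$ with $w\neq0$. By Proposition~\ref{prop:holomorphic}, $J$ identifies $F^{-1}(z)$ with a compact analytic subset $Y$ of $Z$. The inclusion of $Y$ is the composition of the map $Y\to\Sigma(z)$, $J'\mapsto x+J'w$, with $J:\Sigma(z)\to Z$. Since $H^2(S^{2n-2};\rr)=0$, the K\"ahler class of $Z$ restricts to zero on $Y$. Hence, $Y$ is finite. For $w=0$ the fiber is a point.
\end{proof}

Thus, the number $\nu(z)\geq0$ of preimages of $z\in G$, counted with multiplicities, is locally constant. It can be computed topologically. For $z=x+iw\in G$ with $w\neq0$, let $S$ be the unit sphere of $w^\perp$, let $\hat w:=w/|w|$, and let $\kappa(z)$ be the degree of
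\[g:S\to S\,,\qquad g(u):=J(x+|w|u)\,\hat w\,.\]
Since $S$ has even dimension, $\deg(-g)=-\deg g$. In particular, $\kappa(\bar z)=-\kappa(z)$.

\begin{proposition}\label{prop:count}
It holds that $\nu(z)=1+\kappa(z)$. As a consequence, $|\kappa(z)|\leq1$.
\end{proposition}

\begin{proof}
Both sides are locally constant, so we may assume that $z$ is a regular value of $F$. By Theorem~\ref{thm:jacobian}, $\nu(z)$ is then the Brouwer degree over $x$ of the restriction of $\Phi_w$ to a tubular neighborhood of $\Sigma(z)$. We write the points of this neighborhood as $y=x+|w|(ru+t\hat w)$, with $u\in S$ and $(r,t)$ close to $(1,0)$. Then
\[|w|^{-1}(\Phi_w(y)-x)=ru-J(y)\hat w+t\hat w\,.\]
We deform $J(y)\hat w$ into $g(u)$ through unit vectors of $w^\perp$. Throughout the deformation, zeros only occur at $(r,t)=(1,0)$. Thus, $\nu(z)$ is the degree over $0$ of $ru\mapsto ru-g(u)$ on a shell about $S$. The normalized map is homotopic to the identity on the outer sphere and to $-g$ on the inner one. Hence, $\nu(z)=1-\deg(-g)=1+\kappa(z)$. Finally, $\nu(z)\geq0$ and $\nu(\bar z)\geq0$ yield $|\kappa(z)|\leq1$.
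\end{proof}

\begin{example}\label{ex:standard}
The standard almost-complex structure $\J$ on $\oo\setminus\rr$, see~\cite{gps}, is left multiplication by $\im(y)/|\im(y)|$. For $x=0$ and $w=1$, the corresponding map $g$ is the identity of $S^6$. This structure is orthogonal but not integrable.
\end{example}

This example explains why dimension $8$ is special. From now on, we assume that
\begin{equation}\label{eq:H}
n\neq4\,,\quad\text{or}\quad\check H^1(\Lambda;\zz)=0\,,\quad\text{or}\quad\Lambda\text{ is a round circle.}
\end{equation}
This assumption only enters through the next result.

\begin{theorem}\label{thm:degreeone}
In every chart, $F:F^{-1}(G)\to G$ is biholomorphic.
\end{theorem}

\begin{proof}
A finite holomorphic map of degree $1$ onto a manifold is biholomorphic, so it suffices to prove that $\kappa\equiv0$.

Suppose $n\neq4$. If $\kappa(z)=\pm1$, then $g$ is a homotopy equivalence. The fiber of $g^*TS$ over $u$ is the orthogonal complement of $\{w,Jw\}$, which is $J$-invariant. Thus, $S^{2n-2}$ admits an almost-complex structure. This contradicts~\cite{borelserre}, since $2n-2\neq2,6$.

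Suppose $\check H^1(\Lambda;\zz)=0$. By Alexander duality, $\Sigma(z)$ is null-homologous in $\OO$. The map $y\mapsto J(y)\hat w\in S$ is defined on all of $\OO$, whence $\kappa(z)=0$.

Finally, suppose $\Lambda_0=\rr b$ with $|b|=1$. When $\langle b,w\rangle\neq0$, let $sb$ be the point where $\rr b$ meets $x+w^\perp$. The two sets
\[G_\pm:=\{x+iw\,|\,\pm\langle b,w\rangle>0,\ |sb-x|<|w|\}\subset G\]
are connected and are exchanged by conjugation. For any other nonreal $z\in G$, the flat ball bounded by $\Sigma(z)$ lies in $\OO$, whence $\kappa(z)=0$. Assume that $\kappa\not\equiv0$. After changing the sign of $b$ if necessary, $\kappa=-1$ on $G_+$, so that $F$ omits $G_+$.

Fix $y\in\OO$ and $u$ with $\langle b,u\rangle>0$. For the point $F(y,tu)$, with $t>0$, it holds that $s=\langle y,u\rangle/\langle b,u\rangle$ and
\[0\leq|sb-x|^2-|w|^2=|sb-y|^2+2t\langle sb-y,Ju\rangle\,.\]
Letting $t\to+\infty$, we get
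\[\langle y,u\rangle\langle b,Ju\rangle-\langle b,u\rangle\langle y,Ju\rangle\geq0\,.\]
This is impossible if $y,Jy,b,Jb$ are linearly independent, since the four scalar products can then be chosen freely, subject only to $\langle b,u\rangle>0$. Thus, $y$ lies in the span of $b$ and $J(y)b$. On the unit sphere of $b^\perp$ this means $J(y)b=\pm y$, with a constant sign. Then $\Phi_{\pm b}$ vanishes on that sphere, which contradicts Lemma~\ref{lem:finite}.
\end{proof}


\section{Critical sets}\label{sec:critical}

By Theorem~\ref{thm:degreeone}, $F$ has no critical point over $G$. This leaves very little freedom for the polynomials $D_y$. For $\lambda\in\Lambda_0$ and $y\in\OO$, we set $a_\lambda(y):=(y-\lambda)/|y-\lambda|^2$ and
\[h_{\lambda,y}(w):=\frac{Q(F(y,w)-\lambda)}{|y-\lambda|^2}=1-2\langle a_\lambda,Jw\rangle+2i\langle a_\lambda,w\rangle\,.\]
This is a complex polynomial of degree $1$ in $w$, for the structure $-J(y)$.

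\begin{lemma}\label{lem:factorization}
There exist $\lambda_1,\ldots,\lambda_m\in\Lambda_0$, with $0\leq m\leq n-1$, such that $D_y=h_{\lambda_1,y}\cdots h_{\lambda_m,y}$ for all $y\in\OO$.
\end{lemma}

\begin{proof}
The critical set $\{D_y(w)=0\}$ of $F$ is an analytic hypersurface, possibly empty, whose image does not meet $G$. We apply Lemma~\ref{lem:thin} to the regular part of each of its countably many irreducible components. We obtain a countable set $L\subseteq\Lambda_0$ such that, for each $y$, the zero set of $D_y$ is covered by the hyperplanes $\{h_{\lambda,y}=0\}$ with $\lambda\in L$. Each irreducible component of that zero set must be one of these hyperplanes. Hence, each $D_y$ is a product of at most $n-1$ factors $h_{\lambda,y}$ with $\lambda\in L$. By Baire's theorem, the same list of points works for all $y$ in some non-empty open set. By analyticity, it works throughout $\OO$.
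\end{proof}

\begin{theorem}\label{thm:chart}
There exists a chart in which $D_y(w)=1$ for all $y\in\OO$ and all $w\in\rr^{2n}$.
\end{theorem}

\begin{proof}
Start with any chart and set $a_j:=a_{\lambda_j}$. Comparing the linear terms in the equality $\det(\id-A_w)=\prod_j|h_{\lambda_j,y}(w)|^2$ gives $\theta=4\sum_ja_j$. Since $\dv a_j=(2n-2)|a_j|^2$, Lemma~\ref{lem:riccati} becomes
\[(n-1)\sum_{j=1}^m|a_j|^2=\Big|\sum_{j=1}^ma_j\Big|^2\,.\]
By the Cauchy--Schwarz inequality, either $m=0$, or $m=n-1$ and all the $\lambda_j$ equal one point $p$. In the former case we are done. In the latter case, $\theta^\flat=4(n-1)\,d\log|y-p|$, so the Lee form of the metric $|y-p|^{-4}|dy|^2$ vanishes. This is the Euclidean metric of the chart obtained by inversion at $p$. In the new chart $\theta\equiv0$, and the same dichotomy forces $m=0$.
\end{proof}

For the rest of the proof, we work in this chart. Then $F$ is a local biholomorphism that preserves Lebesgue measure. It is injective: otherwise a non-empty open set, and hence some point of $G$, would be covered twice. Its image $G'$ is open and includes $G$, so it has full measure. We can therefore define a holomorphic map
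\[\hat J:G'\to Z\,,\qquad\hat J(F(y,w)):=J(y)\,,\]
which extends $J$.


\section{Energy and meromorphic extension}\label{sec:energy}

In this section, we prove that $\hat J$ extends meromorphically to $\cc^{2n}$. Let $e:=\sum_i|\partial\hat J/\partial x_i|^2$, a function on $G'$. It is half of $|d\hat J|^2$. We begin with two consequences of Theorem~\ref{thm:chart}.

\begin{lemma}\label{lem:nilpotent}
It holds that $A_w^{n-1}=0$ for all $w$.
\end{lemma}

\begin{proof}
Since $D_y\equiv1$, every $A_w$ is nilpotent, and so is its adjoint $A_w^*$. By~\eqref{eq:A}, $A_w^*u=-A_u^*w$. If $A_w^{n-1}\neq0$, then $A_w^*$ is a single Jordan block on $\cc^n$. Its kernel, which contains $w$, is included in its range. Thus, $w=A_w^*u=-A_u^*w$ for some $u$, contradicting the nilpotency of $A_u^*$.
\end{proof}

\begin{lemma}\label{lem:ultrahyperbolic}
It holds that $\Delta_we=\Delta_xe$ in $G'$. Moreover, $J:\OO\to Z$ is a harmonic map.
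\end{lemma}

\begin{proof}
Let $f$ be a smooth function on an open subset of $Z$. We claim that $(\Delta_x-\Delta_w)(f\circ\hat J)=0$. Let $\phi$ be a test function on the domain of $f\circ\hat J$. Since $F$ preserves measure,
\[\int(f\circ\hat J)\,(\Delta_x-\Delta_w)\phi=\int f(J(y))\int\big((\Delta_x-\Delta_w)\phi\big)(F(y,w))\,dw\,dy\,.\]
Fix $y$ and an orthonormal basis $\{b_i\}$. Let $X_i$ be the derivative in $x$ along $-J(y)b_i$ and let $W_i$ be the derivative in $w$ along $b_i$. Then $\Delta_x-\Delta_w=\sum_i(X_i+W_i)(X_i-W_i)$, and $X_i+W_i$ is the derivative along $w\mapsto F(y,w)$. Thus, the inner integral vanishes and the claim follows.

If $f$ is a local K\"ahler potential, then $(\Delta_x+\Delta_w)(f\circ\hat J)$ is a nonzero constant multiple of $e$. This proves the first statement.

If $f$ is holomorphic, then $(\Delta_x+\Delta_w)(f\circ\hat J)=0$, whence $\Delta(f\circ J)=0$ in $\OO$. Now $\Delta(f\circ J)=df(\tau)+\sum_i\nabla df(dJ(b_i),dJ(b_i))$, where $\tau$ is the tension field of $J$. The last sum vanishes, because $\nabla df$ is complex bilinear and $dJ$ is complex linear. Hence, $\tau=0$.
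\end{proof}

For $0\leq j\leq n-2$, we set
\[p_j(y,w):=dJ_y\circ A_w^j\,,\qquad e_j(y):=\text{the mean value of }|p_j(y,w)|^2\text{ over }|w|=1\,.\]
In particular, $e_0=|dJ|^2$. By Lemma~\ref{lem:nilpotent}, $(\id-A_w)^{-1}=\sum_{j=0}^{n-2}A_w^j$. Therefore,
\begin{equation}\label{eq:e}
e(F(y,w))=\big|dJ_y\circ(\id-A_w)^{-1}\big|^2=\Big|\sum_{j=0}^{n-2}p_j(y,w)\Big|^2\,.
\end{equation}
We estimate the $e_j$ near $\Lambda_0$, starting with $e_0$. Integrals of these functions are always taken outside the null set $\Lambda_0$.

\begin{proposition}\label{prop:energy}
The function $e_0$ is locally integrable in $\rr^{2n}$. For every $c\in\rr^{2n}$, the quantity $r^{2-2n}\int_{B(c,r)}e_0$ is a nondecreasing function of $r$.
\end{proposition}

\begin{proof}
Since $J$ is harmonic, its stress-energy tensor $T:=\frac12e_0\,\id-dJ^*dJ$ is divergence-free in $\OO$, see~\cite{bairdeells}. The endomorphism $dJ^*dJ$ commutes with $J$, so its eigenvalues come in pairs. Thus,
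\[0\leq T\leq\tfrac12e_0\,\id\,,\qquad\tr T=(n-1)e_0\,.\]
If $\rho^2=r^2+|x-c|^2$, it follows that $\langle T,\nabla^2(-\rho^{-2})\rangle\geq2\rho^{-4}(n-3)e_0\geq0$. Hence, $\langle T,\nabla^2\psi\rangle\geq0$ for every function $\psi$ of the form~\eqref{eq:psi}.

Let $U_r$ be the ball of radius $r$ about an arbitrary point, which we take as the origin. Fix a function $\psi$ as in~\eqref{eq:psi} for the compact set $\Lambda_0\cap(\overline U_3\setminus U_2)$, with $\psi\geq-\frac1{20}$ on $U_1$. Let $\psi_\eps$ be the functions~\eqref{eq:psi} for $K=\Lambda_0\cap\overline U_3$, and set
\[h_\eps:=1+|x|^2+10\psi+10\psi_\eps\,.\]
Then $h_\eps<0$ on $K$. Choose a smooth convex function $\varphi$ that vanishes on $(-\infty,0]$ and has $\varphi'=1$ on $[\frac14,+\infty)$. Choose $\zeta\in C^\infty_c(U_3)$ equal to $1$ on $U_2$. The function $\zeta\,\varphi(h_\eps)$ has compact support in $\OO$, whence
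\[\int\big\langle T,\nabla^2(\zeta\,\varphi(h_\eps))\big\rangle=0\,.\]
Outside $U_2$, the integrand is supported in $\{x\in\overline U_3\setminus U_2\,|\,\psi\geq-1\}$. This is a fixed compact subset of $\OO$, so that part of the integral stays bounded as $\eps\to0$. We deduce that
\[\int_{U_2}\Big(2(n-1)\varphi'(h_\eps)\,e_0+\varphi''(h_\eps)\,T(\nabla h_\eps,\nabla h_\eps)\Big)\leq C\,.\]
The functions $\chi_\eps:=\varphi'(h_\eps)$ vanish near $K$. On each compact subset of $U_1\cap\OO$, they equal $1$ for $\eps$ small. Thus, $e_0$ is integrable on $U_1$ and $\int_{U_1}T(\nabla\chi_\eps,\nabla\chi_\eps)$ is bounded.

For a vector field $W\in C^1_c(U_1)$, the Cauchy--Schwarz inequality now gives
\[\Big|\int\chi_\eps\langle T,\nabla W\rangle\Big|=\Big|\int T(\nabla\chi_\eps,W)\Big|\leq C\Big(\int_{U_1\cap\{\nabla\chi_\eps\neq0\}}e_0\Big)^{1/2}\longrightarrow0\,.\]
Hence, $T$ is divergence-free in all of $\rr^{2n}$. Testing with radial fields, we obtain for almost every $r$
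\[(n-1)\int_{B(c,r)}e_0=\frac1r\int_{\partial B(c,r)}T(x-c,x-c)\leq\frac r2\int_{\partial B(c,r)}e_0\,,\]
which is the desired monotonicity.
\end{proof}

\begin{proposition}\label{prop:morrey}
For every $R>0$ there exists $C$ such that
\[\int_{B(c,r)}e_j\leq C\,r^{2n-2-2j}\]
whenever $0\leq j\leq n-2$, $|c|\leq R$ and $0<r\leq R$.
\end{proposition}

\begin{proof}
The case $j=0$ follows from Proposition~\ref{prop:energy}. We argue by induction on $j\geq1$.

For $\phi\in C^\infty_c(\OO)$ and small $w$, Formula~\eqref{eq:e} gives
\[E(w):=\int\phi(x)\,e(x+iw)\,dx=\int\phi(y-J(y)w)\,\Big|\sum_ap_a(y,w)\Big|^2dy\,.\]
By Lemma~\ref{lem:ultrahyperbolic}, $\Delta^jE(0)=\int e_0\,\Delta^j\phi$. On the other hand, $\Delta^jE(0)$ is a positive multiple of the mean value, over $|w|=1$, of the Taylor term of degree $2j$ of $E$. This term is
\[\sum_{a+b+k=2j}\frac{(-1)^k}{k!}\int\nabla^k\phi(Jw,\ldots,Jw)\,\langle p_a,p_b\rangle\,dy\,.\]
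Fix $y$ and replace $w$ with $\exp(tJ)w$. By~\eqref{eq:A}, $p_a$ is multiplied by $\exp(-atJ)$. Thus, as a function of $t$, the factor $\langle p_a,p_b\rangle$ only has the frequencies $\pm(a-b)$, while the other factor is a trigonometric polynomial of degree at most $k$. The mean value therefore vanishes unless $|a-b|\leq k$, that is, unless $a,b\leq j$. For $k=0$ only $\int\phi\,e_j$ survives. We conclude that
\[\int\phi\,e_j\leq C\sum_{a,b\leq j,\ a+b<2j}\ \int|\nabla^{2j-a-b}\phi|\,\sqrt{e_ae_b}\,.\]

Now take $\phi=\eta^{2j}$, where $\eta\in C^\infty_c(\OO)$ takes values in $[0,1]$ and $|\nabla^k\eta|\leq M^k$ for $1\leq k\leq2j$, for some function $M$. Then $|\nabla^{2j-a-b}\phi|\leq C(\eta^aM^{j-a})(\eta^bM^{j-b})$. By Young's inequality,
\[\int\eta^{2j}e_j\leq C\sum_{a<j}\int M^{2(j-a)}e_a\,.\]
We choose $\eta=\eta_0\eta_\eps$. Here, $\eta_0$ is a standard cut-off function for $B(c,r)$ in $B(c,2r)$, and $\eta_\eps$ is the function in~\eqref{eq:eta} for $K=\Lambda_0\cap\overline{B(c,2r)}$. We may take $M=C(r^{-1}\mathbf 1_{B(c,2r)}+M_\eps)$. By the induction hypothesis,
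\[\int\eta^{2j}e_j\leq C\Big(r^{2n-2-2j}+\sum_ir_i^{2n-2-2j}\Big)\,.\]
Since $2n-2-2j\geq2$, the last sum tends to $0$ with $\eps$. Fatou's lemma completes the proof.
\end{proof}

\begin{theorem}\label{thm:meromorphic}
The map $\hat J$ extends to a meromorphic map from $\cc^{2n}$ to $Z$.
\end{theorem}

\begin{proof}
Let $\mathcal B\subset\cc^{2n}$ be a ball. On $F^{-1}(\mathcal B)$, both $|y|$ and $|w|$ are less than some $R$. By~\eqref{eq:e} and Proposition~\ref{prop:morrey}, $|d\hat J|^2=2e$ is integrable on $\mathcal B\cap G'$.

We claim that $d\hat J$ is also the distributional differential of $\hat J$ on $\mathcal B$. Let $\eta_\eps$ be the functions in~\eqref{eq:eta} for $K=\Lambda_0\cap\overline{B(0,R)}$, and set $\hat\eta_\eps(F(y,w)):=\eta_\eps(y)$. For every $\phi\in C^\infty_c(\mathcal B)$, the product $\hat\eta_\eps\phi$ has compact support in $G'$. Moreover, $\hat\eta_\eps\to1$ in measure on $\mathcal B$. Since $\hat J$ is bounded, it suffices to prove that $\int_{\mathcal B}|\nabla\hat\eta_\eps|\to0$. It holds that
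\[|\nabla\hat\eta_\eps|\leq C|\nabla\eta_\eps|\,\|(\id-A_w)^{-1}\|\,,\qquad\|A_w^{j+1}\|\leq|w|\,|p_j|\,.\]
Using Proposition~\ref{prop:morrey} and the Cauchy--Schwarz inequality, we get
\[\int_{\mathcal B}|\nabla\hat\eta_\eps|\leq C\sum_i\frac1{r_i}\int_{3B_i}\Big(1+\sum_{j\leq n-3}\sqrt{e_j}\Big)\leq C\sum_ir_i^{n+1}\longrightarrow0\,.\]
Thus, $\hat J$ is of class $W^{1,2}_{loc}$ on $\cc^{2n}$, and Theorem~\ref{thm:uy} applies.
\end{proof}


\section{Removal of singularities}\label{sec:removal}

Let $\Gamma\subset\cc^{2n}\times Z$ be the graph of the meromorphic map $\hat J$. It is the closure of the graph over $G'$. Let $\I\subset\cc^{2n}$ be the indeterminacy set. It is an analytic set of codimension at least $2$, disjoint from $G'$, over which the fibers of $\Gamma$ are infinite. For $z=x+iw\in\cc^{2n}$ and $J'\in Z$, the set
\[P(z,J'):=\{z-J'u+iu\,|\,u\in\rr^{2n}\}\]
is a complex affine $n$-plane, whose only real point is $x+J'w$. If $(z,J')\in\Gamma$ then $P(z,J')\times\{J'\}\subseteq\Gamma$. Indeed, this holds over $G'$ by construction and it passes to the closure.

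\begin{lemma}\label{lem:planes}
If $z_0\in\I$ and $(z_0,J')\in\Gamma$, then $P(z_0,J')\subseteq\I$. As a consequence, the real point of this plane belongs to $\Lambda_0$, and $\I$ has dimension at least $n+1$ at $z_0$.
\end{lemma}

\begin{proof}
Suppose $z_1\in P(z_0,J')\setminus\I$. Then $\hat J(z_1)=J'$ and $z_0=z_1-J'u+iu$ for some $u\in\rr^{2n}$. The map
\[\Theta(z):=z-\hat J(z)u+iu\]
is smooth near $z_1$ and sends $z_1$ to $z_0$. On $G'$ it acts as $F(y,w)\mapsto F(y,w+u)$, so it preserves both $\hat J$ and Lebesgue measure. By continuity, its Jacobian at $z_1$ is $1$. Hence, $\hat J\circ\Theta^{-1}$ is a continuous extension of $\hat J$ to a neighborhood of $z_0$, a contradiction.

The real point of the plane is not in $\OO$, because $\OO\subset G'$. Finally, $\I$ includes infinitely many $n$-planes through $z_0$, while a germ of analytic set has finitely many irreducible components.
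\end{proof}

\begin{proposition}\label{prop:entire}
The set $\I$ is empty.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem:planes}, $\I$ has a regular point at which its codimension $c$ fulfills $2\leq c\leq n-1$. Choose holomorphic coordinates $(s,t)\in\cc^{2n-c}\times\cc^c$ near this point, in which $\I=\{t=0\}$. Consider the blow-up chart
\[\beta(s,\tau,\sigma):=(s,\tau,\tau\sigma)\,,\qquad\tau\in\cc\,,\ \sigma\in\cc^{c-1}\,.\]
The meromorphic map $\hat J\circ\beta$ is holomorphic outside a set of codimension at least $2$. Hence, it is holomorphic near some point of the hypersurface $\{\tau=0\}$. Near that point, write $\beta=x+iw$ and define the smooth map
\[\Psi:=x+(\hat J\circ\beta)\,w\,.\]
By Lemma~\ref{lem:planes}, $\Psi$ sends $\{\tau=0\}$ into $\Lambda_0$. Since $\HH^2(\Lambda_0)=0$, the restriction of $\Psi$ to $\{\tau=0\}$ has rank at most $1$. Let $V$ be a small closed ball in $\{\tau=0\}$ near which this rank is constant. Then $\Psi(V)$ lies in a compact smooth arc.

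Let $V_\delta$ be the set of points with $(s,\sigma)\in V$ and $|\tau|<\delta$. The map $\beta$ is injective for $\tau\neq0$ and its real Jacobian is comparable to $|\tau|^{2c-2}$. Thus, the measure of $\beta(V_\delta)$ is at least $C^{-1}\delta^{2c}$. On the other hand, almost every point of $\beta(V_\delta)$ has the form $F(y,w)$, where $y\in\Psi(V_\delta)$ lies within $C\delta$ of the arc and $|w|\leq C$. Since $F$ preserves measure,
\[\delta^{2c}\leq C\delta^{2n-1}\]
for all small $\delta$. This contradicts $c\leq n-1$.
\end{proof}

We can now prove the result announced in the Introduction.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and let $\Lambda$ be a non-empty closed subset of $S^{2n}$ with $\HH^2(\Lambda)=0$. If $n=4$, assume moreover that $\check H^1(\Lambda;\zz)=0$ or that $\Lambda$ is a round circle. Then, for every OCS $J$ of class $C^1$ on $S^{2n}\setminus\Lambda$, there exists $p\in\Lambda$ such that $J$ extends to a real analytic OCS on $S^{2n}\setminus\{p\}$.
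\end{theorem}

\begin{proof}
Let $p$ be the point at infinity of the chart provided by Theorem~\ref{thm:chart}. By Theorem~\ref{thm:meromorphic} and Proposition~\ref{prop:entire}, $\hat J$ is holomorphic on the whole of $\cc^{2n}$. Its restriction to $\rr^{2n}$ is a real analytic extension of $J$. It is integrable because $\OO$ is dense.
\end{proof}

The point $p$ cannot be removed, because $S^{2n}$ carries no OC\-S. The next example shows that the assumption $\HH^2(\Lambda)=0$ cannot be relaxed to $\HH^2(\Lambda)<\infty$, in any dimension.

\begin{example}
Let $J_0$ be a constant OCS on $\rr^{2n-2}$. Its pull-back under inversion is $J_1(y)=R_yJ_0R_y$, where $R_y$ is the reflection in $y^\perp$. This OCS on $\rr^{2n-2}\setminus\{0\}$ is homogeneous of degree $0$, and it is nonconstant because $n\geq3$. Its product with the standard structure of $\cc$ is an OCS on $(\rr^{2n-2}\setminus\{0\})\times\cc$. It does not extend continuously to any point of the round $2$-sphere $(\{0\}\times\cc)\cup\{\infty\}$.
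\end{example}

The condition $\check H^1(\Lambda;\zz)=0$ holds when $\Lambda$ is totally disconnected, in particular when $\HH^1(\Lambda)=0$. Thus, no exception is needed in the next statement.

\begin{corollary}
Let $n\geq3$ and let $\Lambda\subset S^{2n}$ be a non-empty closed set with $\HH^1(\Lambda)=0$, or a round circle. Every OCS on $S^{2n}\setminus\Lambda$ extends to the complement of one point.
\end{corollary}

For circles, this contrasts with the case $n=2$, where the standard structure on the nonreal quaternions is integrable and singular along the whole real axis. Over the octonions, Example~\ref{ex:standard} and the homotopy invariance of $\kappa$ give the following.

\begin{corollary}
No OCS on $\oo\setminus\rr$ is homotopic to $\J$ through orthogonal almost-complex structures.
\end{corollary}

\begin{remark}
We do not know whether the additional assumption for $n=4$ can be dropped. Our proof shows that a counterexample would have $\kappa=\pm1$ on some round $6$-sphere contained in $\OO$, as the non-integrable structure $\J$ does.
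\end{remark}


\begin{thebibliography}{99}

\bibitem{bairdeells} P. Baird, J. Eells, A conservation law for harmonic maps, in \emph{Geometry Symposium, Utrecht 1980}, Lecture Notes in Math. 894, Springer, 1981, 1--25.

\bibitem{borelserre} A. Borel, J.-P. Serre, Groupes de Lie et puissances r\'eduites de Steenrod, \emph{Amer. J. Math.} 75 (1953), 409--448.

\bibitem{borisov} L. Borisov, S. Salamon, J. Viaclovsky, Twistor geometry and warped product orthogonal complex structures, \emph{Duke Math. J.} 156 (2011), 125--166.

\bibitem{chirka} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{gauduchon} P. Gauduchon, La 1-forme de torsion d'une vari\'et\'e hermitienne compacte, \emph{Math. Ann.} 267 (1984), 495--518.

\bibitem{ocs} G. Gentili, S. Salamon, C. Stoppato, Twistor transforms of quaternionic functions and orthogonal complex structures, \emph{J. Eur. Math. Soc.} 16 (2014), 2323--2353.

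\bibitem{gps} R. Ghiloni, A. Perotti, C. Stoppato, Slice regular functions and orthogonal complex structures over $\rr^8$, \emph{J. Noncommut. Geom.} 16 (2022), 637--676.

\bibitem{harveypolking} R. Harvey, J. Polking, Removable singularities of solutions of linear partial differential equations, \emph{Acta Math.} 125 (1970), 39--56.

\bibitem{lebrun} C. LeBrun, Orthogonal complex structures on $S^6$, \emph{Proc. Amer. Math. Soc.} 101 (1987), 136--138.

\bibitem{popovici} D. Popovici, A simple proof of a theorem by Uhlenbeck and Yau, \emph{Math. Z.} 250 (2005), 855--872.

\bibitem{viaclovsky} S. Salamon, J. Viaclovsky, Orthogonal complex structures on domains in $\rr^4$, \emph{Math. Ann.} 343 (2009), 853--899.

\bibitem{shiffman68} B. Shiffman, On the removal of singularities of analytic sets, \emph{Michigan Math. J.} 15 (1968), 111--120.

\bibitem{shiffman86} B. Shiffman, Complete characterization of holomorphic chains of codimension one, \emph{Math. Ann.} 274 (1986), 233--256.

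\bibitem{uy} K. Uhlenbeck, S.-T. Yau, On the existence of Hermitian-Yang-Mills connections in stable vector bundles, \emph{Comm. Pure Appl. Math.} 39 (1986), S257--S293.

\bibitem{wood} J. C. Wood, Harmonic morphisms and Hermitian structures on Einstein 4-manifolds, \emph{Internat. J. Math.} 3 (1992), 415--439.

\end{thebibliography}

\end{document}
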